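\documentclass{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{fullpage}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{claim}[theorem]{Claim}
\newtheorem{lemma}[theorem]{Lemma}

\title{A short proof of transversal bipancyclicity in bipartite graph families}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Consider $2n$ bipartite graphs with the same two color classes, each of size $n \geq 4$. Bradshaw proved that if all degrees are greater than $\frac n2$ in one class and at least $\frac n2$ in the other, then for every even $\ell$ with $4 \leq \ell \leq 2n$, some cycle of length $\ell$ takes its edges from distinct graphs of the family. We give a short, self-contained proof. One double count produces a Hamiltonian cycle, a second shortens a cycle by two, and inclusion--exclusion supplies the cycle of length four. The proof needs only that the minimum degrees in the two classes add up to more than $n$. The first count also proves the corresponding theorem for perfect matchings.
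\end{abstract}

\maketitle

\section{Introduction}

A minimum degree that forces a Hamiltonian cycle often forces shorter cycles as well. Dirac \cite{Dirac} proved that a graph on $n \geq 3$ vertices with minimum degree at least $\frac n2$ is Hamiltonian, and Bondy \cite{Bondy} proved that such a graph has cycles of all lengths from $3$ to $n$ unless it is $K_{n/2,n/2}$. The bipartite counterparts of these results are due to Moon and Moser \cite{Moon} and to Schmeichel and Mitchem \cite{Schmeichel}, respectively.

\begin{theorem}[\cite{Moon,Schmeichel}]
\label{thmClassical}
Let $G$ be a bipartite graph whose color classes consist of $n \geq 2$ red vertices and $n$ blue vertices. If all red degrees exceed $\frac n2$ and all blue degrees are at least $\frac n2$, then $G$ is Hamiltonian. If moreover $n \geq 4$, then $G$ is \emph{bipancyclic}, that is, it has cycles of all even lengths from $4$ to $2n$.
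\end{theorem}

We are concerned with the version of this theorem for a family $\mathcal G = \{G_1, \dots, G_s\}$ of graphs, not necessarily distinct, on one vertex set $X$. We call the indices $1, \dots, s$ \emph{labels}. A graph with vertices in $X$ is \emph{rainbow} if its edges can be given distinct labels so that an edge labeled $i$ belongs to $G_i$. Its edge set is then also called a \emph{partial transversal} of $\mathcal G$, or a \emph{transversal} if every label is used.

Joos and Kim \cite{Joos} proved the rainbow form of Dirac's theorem. Adapting their method, Bradshaw \cite{Bradshaw} proved the rainbow form of Theorem \ref{thmClassical}. Hu, Li, Li and Xu \cite{Hu} then studied Hamiltonian paths, and cycles through a given vertex, in bipartite families. Their results on paths were improved by Ma, You and Zhang \cite{MYZ}, who follow the method of \cite{Bradshaw}. For general graphs, the rainbow form of Ore's theorem \cite{Ore} was recently obtained by Li and Li \cite{LiLi} and by Ma, Guo, Liu and Hong \cite{MGLH}, and the latter authors also proved pancyclicity.

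The purpose of this paper is to give a short proof of Bradshaw's results. Throughout, $X$ consists of $n$ red and $n$ blue vertices. For integers $r$ and $b$, we call $\mathcal G$ an \emph{$(r,b)$-family} if in every graph of $\mathcal G$,
\begin{itemize}
\item each edge joins a red vertex to a blue vertex;
\item each red vertex has degree at least $r$, and each blue vertex has degree at least $b$.
\end{itemize}

\begin{theorem}
\label{thmHam}
Let $n \geq 2$ and $r + b \geq n+1$. Every $(r,b)$-family of $2n$ graphs has a rainbow Hamiltonian cycle.
\end{theorem}

\begin{theorem}
\label{thmPan}
Let $n \geq 4$ and $r + b \geq n+1$. Every $(r,b)$-family of $2n$ graphs has a rainbow cycle of each even length $\ell$ with $4 \leq \ell \leq 2n$.
\end{theorem}

The theorems of \cite{Bradshaw} are the case $r = \lfloor \frac n2 \rfloor + 1$, $b = \lceil \frac n2 \rceil$. Allowing other values of $r$ and $b$ costs nothing in the proofs.

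Our proof of Theorem \ref{thmHam} takes several ingredients from earlier work. The edge-maximal counterexample, the cycle of length $2n-2$ with a disjoint edge $xy$, and the insertion of $xy$ into the cycle all appear in \cite{Bradshaw}. The weights that we count are essentially the in-degrees in the auxiliary digraph of Joos and Kim \cite{Joos}. The new point is to let the red vertex $x$ outside the cycle take part in the count, with the spare label that is \emph{not} on $xy$. Inserting $xy$, in either direction, then disturbs exactly one red vertex. This bounds all weights at once, and it removes the cases on parity and on the largest in-degree that are needed in \cite{Bradshaw}.

For Theorem \ref{thmPan}, we descend from the Hamiltonian cycle two vertices at a time. The count behind this step is a bipartite version of the one that Ma, Guo, Liu and Hong \cite[Lemma 4.1]{MGLH} use to shorten a cycle by one in general graphs. They determine the whole family in the case of equality, whereas we need to find only two chords. The descent replaces the construction of a cycle of length $2n-2$ in \cite[Section 3]{Bradshaw}, with its separate analysis of $n=4$, as well as the chord pairing, the wildcard edges and the two lemmas on cyclic groups used there.

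Finally, the count used for Theorem \ref{thmHam} also gives the remaining theorem of \cite{Bradshaw}. For Bradshaw's values of $r$ and $b$, it was first proved by Aharoni, Georgakopoulos and Spr\"ussel \cite{AGS} in the language of hypergraphs.

\begin{theorem}
\label{thmPM}
Let $n \geq 1$ and $r + b \geq n+1$. Every $(r,b)$-family of $n$ graphs has a rainbow perfect matching.
\end{theorem}

None of the cited results is used in the proofs. We write $N_i(v)$ for the neighborhood of $v$ in $G_i$. A rainbow graph always comes with a fixed labeling, and it \emph{misses} the labels that it does not use. By exchanging red and blue if necessary, and then decreasing $b$, we assume from now on that
\[
r \geq b \qquad \text{and} \qquad r + b = n+1 .
\]

\section{A Hamiltonian cycle: Proof of Theorem \ref{thmHam}}

We begin by recording the usual way of closing a path, as in the proofs of the theorems of Dirac and Ore.

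\begin{lemma}
\label{lemClose}
Let $P = (x_1, y_1, \dots, x_k, y_k)$ be a rainbow path with $k \geq 2$, let $1 \leq i \leq k$, and let $p$ and $q$ be distinct labels missed by $P - x_iy_i$. If $y_i \in N_p(x_1)$ and $x_i \in N_q(y_k)$, then there is a rainbow cycle on $V(P)$ that uses only $p$, $q$ and labels of $P$.
\end{lemma}

\begin{proof}
Delete $x_iy_i$, and then add $x_1y_i$ with label $p$ and $x_iy_k$ with label $q$. The result is the cycle $(x_1, \dots, x_i, y_k, \dots, y_i, x_1)$, also when $i = 1$ or $i = k$.
\end{proof}

Suppose that Theorem \ref{thmHam} fails for some $n$, $r$ and $b$, and let $\mathcal G$ be a counterexample with as many edges as possible. Some $G_i$ is not complete bipartite. Hence $r \leq n-1$, which gives $r \geq b \geq 2$ and $n \geq 3$. Adding a missing red--blue edge to $G_i$ creates a rainbow Hamiltonian cycle through that edge, so $\mathcal G$ has a rainbow Hamiltonian path.

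\begin{claim}
\label{claimCycle}
Some rainbow graph is the disjoint union of a cycle $C$ of length $2n-2$ and an edge $xy$.
\end{claim}

\begin{proof}
Let $(x, y, x_1, y_1, \dots, x_{n-1}, y_{n-1})$ be a rainbow Hamiltonian path with $x$ red. Let $p$ be the label of $yx_1$, and let $q$ be the missed label. At least $r-1$ indices $i$ satisfy $y_i \in N_p(x_1)$. As the path cannot be closed, $x \notin N_q(y_{n-1})$, so at least $b$ indices satisfy $x_i \in N_q(y_{n-1})$. Since $(r-1) + b > n-1$, some index satisfies both conditions. Now apply Lemma \ref{lemClose} to $(x_1, y_1, \dots, x_{n-1}, y_{n-1})$.
\end{proof}

Let $x$ be red and $y$ blue. The cycle $C$ misses two labels: the label $a$ of $xy$, and one more label $a'$. Orient $C$. For each red vertex $u$ of $C$, let $\phi(u)$ be the label of the edge of $C$ leaving $u$, and put $\phi(x) = a'$. We say that a red vertex $u$ \emph{supports} a blue vertex $v$ if $uv \in E(G_{\phi(u)})$, and we let the \emph{weight} $w(v)$ be the number of red vertices that support $v$. Each red vertex supports at least $r$ blue vertices, so
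\begin{equation}
\label{eqWeight}
\sum_{v \text{ blue}} w(v) \geq nr .
\end{equation}

We direct every rainbow Hamiltonian path $Q$ from its red end to its blue end. A red vertex $u$ is \emph{unchanged} in $Q$ if the edge of $Q$ leaving $u$ has label $\phi(u)$, and \emph{changed} otherwise.

\begin{claim}
\label{claimEnd}
If a rainbow Hamiltonian path $Q$ ends at the blue vertex $v$, then at most $b-1$ supporters of $v$ are unchanged in $Q$.
\end{claim}

\begin{proof}
Write $Q = (x_1, y_1, \dots, x_n, y_n)$ with $y_n = v$, and let $p$ be the missed label. At least $r$ indices $i$ satisfy $y_i \in N_p(x_1)$. For such an index, $x_i$ is not an unchanged supporter of $v$, since otherwise Lemma \ref{lemClose} with $q = \phi(x_i)$ would give a rainbow Hamiltonian cycle. At most $n - r = b-1$ red vertices remain.
\end{proof}

\begin{claim}
\label{claimWeights}
We have $w(y) \leq b-1$, and $w(v) \leq b$ for every blue vertex $v$ of $C$.
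\end{claim}

\begin{proof}
We first build a path ending at $y$. Give $xy$ the label $a'$ if $x$ supports $y$, and the label $a$ otherwise. Since $r \geq 2$, the other of these two labels can be placed on an edge $zx$ with $z \in V(C)$. Follow $C$ from the successor of $z$ around to $z$, and continue to $x$ and $y$. Every supporter of $y$ is unchanged in this rainbow Hamiltonian path, so $w(y) \leq b-1$ by Claim \ref{claimEnd}.

Now let $v$ be a blue vertex of $C$, let $e$ be the edge of $C$ leaving $v$, and let $c$ be the label of $e$. The set $N_{a'}(x) \cup N_c(y)$ contains at least $r-1 \geq 1$ blue vertices and at least $b-1 \geq 1$ red vertices of $C$, and so at least $n-1$ vertices of $C$ in all. The only independent sets of $C$ with at least $n-1$ vertices are its two color classes. Therefore some edge $zz'$ of $C$ has $z \in N_{a'}(x)$ and $z' \in N_c(y)$.

Replace $zz'$ by the path $(z, x, y, z')$, with labels $a', a, c$ in this order. If $zz' = e$, we get a rainbow Hamiltonian cycle, which is impossible. Hence $zz' \neq e$, and deleting $e$ leaves a rainbow Hamiltonian path $Q$ that ends at $v$ and traverses the remaining edges of $C$ in their original direction. If $Q$ passes through $z, x, y, z'$ in this order, then only $x$ is changed. If it passes through $z', y, x, z$, then the edge leaving $x$ has label $a' = \phi(x)$, and only $z'$ is changed. Thus Claim \ref{claimEnd} gives $w(v) \leq (b-1) + 1$.
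\end{proof}

By Claim \ref{claimWeights}, the total weight is less than $nb \leq nr$. This contradicts \eqref{eqWeight} and proves Theorem \ref{thmHam}. \qed

\section{All even lengths: Proof of Theorem \ref{thmPan}}

Let $\mathcal G$ be an $(r,b)$-family of $2n$ graphs, where $n \geq 4$. Theorem \ref{thmHam} provides a rainbow cycle of length $2n$. The first lemma below then provides the lengths $2n-2, 2n-4, \dots, 6$ in turn, and the second provides the length $4$.

\begin{lemma}
\label{lemShorten}
If $k \geq 4$ and $\mathcal G$ has a rainbow cycle of length $2k$, then it has one of length $2k-2$.
\end{lemma}

\begin{proof}
Suppose that there is no rainbow cycle of length $2k-2$. Let $C = (v_0, v_1, \dots, v_{2k-1}, v_0)$ be a rainbow cycle, with indices taken modulo $2k$, and let $c_t$ be the label of $v_tv_{t+1}$. We consider the neighborhoods of $v_t$ in the graphs of its forward and backward edges,
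\[
F_t = N_{c_t}(v_t) \qquad \text{and} \qquad B_t = N_{c_{t-1}}(v_t).
\]

No vertex outside $C$ lies in both $F_t$ and $B_{t+4}$, since it could replace the three vertices $v_{t+1}, v_{t+2}, v_{t+3}$ of $C$. These two sets lie in the same color class, so
\begin{equation}
\label{eqOut}
|F_t \setminus V(C)| + |B_{t+4} \setminus V(C)| \leq n-k .
\end{equation}
Next, split $V(C)$ into the $k$ pairs $(v_j, v_{j+1})$ with $j - t$ odd. In such a pair, only $v_j$ can lie in $F_t$, and only $v_{j+1}$ can lie in $B_{t+3}$. The path $(v_{t+3}, v_{t+4}, \dots, v_t)$ has $2k-2$ vertices, misses $c_{t+2}$ and $c_t$, and contains every pair except $(v_{t+1}, v_{t+2})$. By Lemma \ref{lemClose}, no pair on this path has both $v_j \in F_t$ and $v_{j+1} \in B_{t+3}$. Hence
\begin{equation}
\label{eqIn}
|F_t \cap V(C)| + |B_{t+3} \cap V(C)| \leq (k-1) + 2 = k+1 .
\end{equation}

Summing \eqref{eqOut} and \eqref{eqIn} over all $t$ gives $\sum_t (|F_t| + |B_t|) \leq 2k(n+1)$. On the other hand, $v_t$ and $v_{t+3}$ have different colors, so $|F_t| + |B_{t+3}| \geq n+1$ for every $t$. Therefore \eqref{eqIn} is an equality for every $t$, and every pair must contribute to its left side. That is,
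\begin{equation}
\label{eqTight}
v_j \in F_t \quad \text{or} \quad v_{j+1} \in B_{t+3} \qquad \text{whenever $j - t$ is odd.}
\end{equation}

We claim that $v_5 \in F_0$. If not, then \eqref{eqTight} with $(t,j) = (0,5)$ gives $v_3v_6 \in E(G_{c_2})$. We also have $v_3 \notin B_6$, since otherwise the chord $v_3v_6$ with label $c_5$ would shorten $C$ by two. So \eqref{eqTight} with $(t,j) = (3,2)$ gives $v_2v_3 \in E(G_{c_3})$. Now delete $v_4$ and $v_5$, relabel $v_2v_3$ with $c_3$, and add $v_3v_6$ with label $c_2$. This is a rainbow cycle of length $2k-2$, a contradiction.

Thus $v_0v_5 \in E(G_{c_0})$. The same argument, applied to $C$ read backward from $v_7$, gives $v_7v_2 \in E(G_{c_6})$. Since $k \geq 4$, the vertices $v_0, \dots, v_7$ are distinct, and we may replace the segment $(v_0, v_1, \dots, v_7)$ of $C$ by
\[
(v_0, v_5, v_4, v_3, v_2, v_7), \qquad \text{with labels } c_0, c_4, c_3, c_2, c_6 .
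\]
This again gives a rainbow cycle of length $2k-2$, which is the final contradiction.
\end{proof}

\begin{lemma}
\label{lemFour}
$\mathcal G$ has a rainbow cycle of length $4$.
\end{lemma}

\begin{proof}
Take distinct red vertices $u_1, u_2, u_3$, and let $A_i = N_i(u_i)$. As $2r \geq n+1$ and $n \geq 4$, inclusion--exclusion gives
\[
|A_1 \cap A_2| + |A_1 \cap A_3| + |A_2 \cap A_3| \geq 3r - n \geq \frac{n+3}{2} > 3 .
\]
By symmetry, we may assume that $|A_1 \cap A_2| \geq 2$. Since $2r > n$, there is a vertex $z \in N_4(u_1) \cap N_5(u_2)$. Choose $z' \in A_1 \cap A_2$ with $z' \neq z$. Then $(u_1, z, u_2, z', u_1)$ is a rainbow cycle with labels $4, 5, 2, 1$.
\end{proof}

Theorem \ref{thmPan} follows. \qed

\section{A perfect matching: Proof of Theorem \ref{thmPM}}

Let $\mathcal G$ be a counterexample with as many edges as possible. As in Section 2, maximality gives a rainbow matching $M_0$ with $n-1$ edges. Name the red vertices $x_1, \dots, x_n$ and the blue vertices $y_1, \dots, y_n$, and order the graphs, so that $M_0$ consists of the edges $x_iy_i$ with label $i$ for $i < n$. Then $x_ny_n \notin E(G_n)$. Put $\phi(x_i) = i$ for $1 \leq i \leq n$, and define supporters and weights as before, so that \eqref{eqWeight} holds. A red vertex $u$ is now \emph{unchanged} in a rainbow matching if it is covered by an edge with label $\phi(u)$.

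\begin{claim}
\label{claimMatching}
If a rainbow matching $M$ covers all vertices except $x_n$ and a blue vertex $v$, then at most $b-2$ supporters of $v$ are unchanged in $M$.
\end{claim}

\begin{proof}
Let $p$ be the missed label. Since $v \notin N_p(x_n)$, at least $r$ edges $uz$ of $M$ have $z \in N_p(x_n)$. For such an edge, $u$ is not an unchanged supporter of $v$. Otherwise, replacing $uz$ by $x_nz$ and $uv$, with labels $p$ and $\phi(u)$, would give a rainbow perfect matching. At most $n-1-r = b-2$ red vertices of $M$ remain.
\end{proof}

Taking $M = M_0$ gives $w(y_n) \leq b-2$. Now let $t < n$. At least $r-1$ indices $j < n$ satisfy $y_j \in N_t(x_t)$, and at least $b$ satisfy $x_j \in N_n(y_n)$, so some $j < n$ satisfies both. Delete $x_ty_t$ and $x_jy_j$ from $M_0$, add $x_jy_n$ with label $n$, and, if $j \neq t$, add $x_ty_j$ with label $t$. The new rainbow matching covers all vertices except $x_n$ and $y_t$, and every red vertex other than $x_j$ and $x_n$ is unchanged in it. By Claim \ref{claimMatching}, $w(y_t) \leq (b-2) + 2$. The total weight is again less than $nb \leq nr$, contradicting \eqref{eqWeight}. \qed

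\section{Conclusion}

The hypotheses of Theorems \ref{thmHam} and \ref{thmPan} cannot be weakened. Suppose that $r, b \geq 1$ and $r + b = n$. Join $b$ of the blue vertices to the same $b$ red vertices, and join the other $r$ blue vertices to all red vertices. This graph is not Hamiltonian, and its copies form an $(r,b)$-family. For $n = 3$, copies of a cycle of length six form a $(2,2)$-family with no cycle of length four. The same example shows that Lemma \ref{lemShorten} fails for $k = 3$.

Bradshaw \cite{Bradshaw} asked whether degree sum conditions also extend to transversals. Our proof of Lemma \ref{lemShorten} uses degrees only in the inequality $|F_t| + |B_{t+3}| \geq n+1$, and there the chord $v_tv_{t+3}$ belongs to neither $G_{c_t}$ nor $G_{c_{t+2}}$. The lemma therefore holds under the weaker assumption that $|N_i(u)| + |N_j(v)| \geq n+1$ whenever $u$ is red, $v$ is blue and $uv \notin E(G_i) \cup E(G_j)$. Our proof of Theorem \ref{thmHam} does use the minimum degrees, and we leave open whether this weaker assumption forces a rainbow Hamiltonian cycle.

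\end{document}
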